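# The metric Feferman–Vaught theorem by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ghasemi's Feferman–Vaught theorem for reduced products of metric structures. The induction hypothesis is that the value of a formula can be recovered, up to $\varepsilon$, from any rounding of finitely many test formulas to the values 0 and 1. With this hypothesis, one trivial step handles all continuous connectives, the quantifier step adds no error, and monotonicity comes from a dummy quantifier. We recover the original statement in full, with one Boolean formula in place of $2^n+1$.

## 1. Introduction

The Feferman–Vaught theorem ([FV]; see [FMS] and [CK, §6.3] for reduced products) reduces truth in a reduced product to truth in the factors and in the Boolean algebra $P(\Omega)/\mathcal I$. Ghasemi proved its analogue for metric structures [G, Theorem 3.3]. He deduced that reduced products preserve elementary equivalence, answering a question of Lopes [L], and gave an application to coronas of matrix algebras.

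### Previous proofs

Ghasemi first reduces to the connectives $0,\ 1,\ x/2,\ x\mathbin{\dot-}y$. His induction then carries $2^n+1$ monotone Boolean formulas, evaluated on two arrays of level sets, one strict and one non-strict. Each connective needs its own construction, and the quantifier step must treat all the levels at once.

The simplest earlier proof I know of is Farah's [F1, Theorem 16.3.3], which is summarized and extended in [F2, §2]. It uses a definition with more slack. It still carries a family of monotone formulas indexed by thresholds, and it treats halving and truncated subtraction separately.

Goldbring and Keisler [GK, Appendix A] use Ghasemi's theorem to obtain a version for real-valued structures without a metric. Fronteau [Fr] obtains some of its consequences by syntactic preservation arguments.

### What is new

The contribution is the induction hypothesis of Theorem 1 below, and the proof it allows. It removes four parts of the earlier arguments.

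1. **Arrays of level sets.** Each test formula contributes one set. A grid of thresholds enters the induction only for atomic formulas.
2. **Constructions for particular connectives.** For any continuous connective, we concatenate the lists of tests and apply the connective to the answers.
3. **Monotonicity as an inductive requirement.** It is obtained in one line at the end.
4. **Choosing witnesses for many levels at once.** A witness only has to make one formula positive.

The proof uses nothing beyond the definition of a reduced product. In particular, it does not use the classical theorem. From Feferman and Vaught I borrow the idea of partitioning the index set and choosing witnesses on each piece.

Section 2 proves Theorem 1. Section 3 deduces Ghasemi's exact statement, together with the two supplements [G, Remark 3.4 and Lemma 3.5] on which his applications depend. Section 4 treats the main applications.

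### Conventions

We use continuous logic as in [BBHU] and [G]. Formulas take values in $[0,1]$, connectives are continuous maps $[0,1]^k\to[0,1]$, structures are nonempty, and ideals are proper. Letters $x$ and $a$ may denote tuples, and $\|\cdot\|$ is the maximum norm on $\mathbb R^m$.

A formula is *restricted* if its connectives are built from $0$, $1$, $x/2$ and $x\mathbin{\dot-}y=\max(x-y,0)$. These generate the dyadic constants, $1-x$, and
$$\min(x,y)=x\mathbin{\dot-}(x\mathbin{\dot-}y),\qquad \min(1,x+y)=1\mathbin{\dot-}((1\mathbin{\dot-}x)\mathbin{\dot-}y).$$
Hence they also generate $\max(x,y)$, $|x-y|$, and $\min(1,kx)$ for $k\in\mathbb N$.

Let $A_{\mathcal I}$ be the reduced product of structures $(A_\gamma)_{\gamma\in\Omega}$ over an ideal $\mathcal I$. It is a quotient of the Cartesian product $\prod A_\gamma$. For a tuple $a$ from $\prod A_\gamma$, we write $\varphi(a)$ for the value of $\varphi$ at the image of $a$ in $A_{\mathcal I}$, and $\varphi(a(\gamma))$ for its value in $A_\gamma$. By the definition of $A_{\mathcal I}$,
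$$\varphi(a)=\inf_{S\in\mathcal I}\ \sup_{\gamma\notin S}\varphi(a(\gamma))\qquad\text{for atomic }\varphi. \tag{1}$$

"Almost all $\gamma$" means all $\gamma$ outside some member of $\mathcal I$. Put $\mathbb B=P(\Omega)/\mathcal I$. When $a$ is understood, $[\psi>t]\in\mathbb B$ is the class of $\{\gamma:\psi(a(\gamma))>t\}$, and similarly for $\ge$ and $=$. For a tuple of formulas, this notation is read coordinatewise.

We identify $y\in\mathbb B^m$ with a function $\Omega\to\{0,1\}^m$, up to equality for almost all $\gamma$. For $s\in\{0,1\}^m$, the class of $\{\gamma:y(\gamma)=s\}$ is given by the Boolean term
$$y^s=\bigwedge_{s_j=1}y_j\ \wedge\bigwedge_{s_j=0}\neg y_j .$$

## 2. The theorem and its proof

**Roundings.** Let $\psi=(\psi_1,\dots,\psi_m)$ be a tuple of formulas. A *rounding of $\psi$ at $a$* is any $y\in\mathbb B^m$ such that
$$\|\psi(a(\gamma))-y(\gamma)\|<1\quad\text{for almost all }\gamma .$$
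Equivalently, $[\psi_j=1]\le y_j\le[\psi_j>0]$ for every $j$. Thus the values 0 and 1 must be kept, and every other value may be rounded either way.

**Rules.** A *rule* $F$ is a finite definition by cases in the language of Boolean algebras. Precisely, $F$ assigns to each $m$-tuple $y$ in each Boolean algebra a number from a fixed finite subset of $[0,1]$, and each condition $F(y)=r$ is defined by a first-order formula independent of the algebra. Each condition $F(y)>t$ is then first-order too. The rule is *monotone* if $y\le y'$ coordinatewise implies $F(y)\le F(y')$.

**Theorem 1.** *For every formula $\varphi(x)$ and every $\varepsilon>0$, there are a finite tuple $\psi(x)$ of restricted formulas and a monotone rule $F$ such that, for every reduced product, every tuple $a$, and every rounding $y$ of $\psi$ at $a$,*
$$|\varphi(a)-F(y)|\le\varepsilon .$$

We call the entries of $\psi$ the *tests*.

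**Proof.** We first ignore monotonicity and argue by induction on $\varphi$, for all $\varepsilon$ at once. Since $\inf_z\varphi=1-\sup_z(1-\varphi)$, there are three cases.

*Atomic formulas.* Take a power of two $N\ge1/\varepsilon$. Use the tests and the rule
$$\psi_j=\min\Bigl(1,\ N\bigl(\varphi\mathbin{\dot-}\tfrac{j-1}{N}\bigr)\Bigr)\quad(1\le j\le N),\qquad F(y)=\max\{j/N:y_j\ne0\},$$
where $\max\emptyset=0$. A rounding satisfies
$$[\varphi\ge j/N]\le y_j\le[\varphi>(j-1)/N].$$
By (1), $y_j\neq0$ implies $\varphi(a)\ge (j-1)/N$, and $y_j=0$ implies $\varphi(a)\le j/N$. Hence $|\varphi(a)-F(y)|\le1/N$.

*Connectives.* Let $\varphi=u(\varphi_1,\dots,\varphi_k)$. Choose $\delta>0$ such that $\|p-q\|\le\delta$ implies $|u(p)-u(q)|\le\varepsilon$. Take tests and a rule $F_i$ for each $\varphi_i$, with error $\delta$, and concatenate the lists of tests. A rounding of the whole list consists of a rounding of each part. So the rule $u(F_1,\dots,F_k)$, with each $F_i$ reading its own part, works.

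*Suprema.* Suppose $\psi=(\psi_1,\dots,\psi_m)$ and $F$ work for $\varphi(x,z)$ with error $\varepsilon$. For $\sup_z\varphi$, use one test for each $s\in\{0,1\}^m$, namely
$$\theta_s(x)=\sup_z\ \min\bigl(1,\ 2(1-\|\psi(x,z)-s\|)\bigr),$$
and use the rule
$$G(w)=\max\{F(y):\ y^s\le w_s\text{ for all }s\}. \tag{2}$$
The $\theta_s$ are restricted. Also $G$ is a rule: it takes finitely many values, and for $r>0$ the condition $G(w)\ge r$ reads $\exists y\,(F(y)\ge r\wedge\bigwedge_s y^s\le w_s)$.

Let $w$ be a rounding of $(\theta_s)_s$ at $a$. We prove two inequalities.

Given $b\in\prod A_\gamma$, let $y(\gamma)$ be a vertex of $\{0,1\}^m$ within distance $1/2$ of $\psi(a(\gamma),b(\gamma))$. Then $y$ is a rounding of $\psi$ at $(a,b)$. Wherever $y(\gamma)=s$ we have $\theta_s(a(\gamma))=1$, so $y^s\le[\theta_s=1]\le w_s$. Thus $y$ is admissible in (2), and
$$\varphi(a,b)\le F(y)+\varepsilon\le G(w)+\varepsilon .$$

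Conversely, take an admissible $y$ with $F(y)=G(w)$. (We have just seen that admissible tuples exist.) Since $y^s\le w_s\le[\theta_s>0]$ for each of the finitely many $s$, we have $\theta_{y(\gamma)}(a(\gamma))>0$ for almost all $\gamma$. For these $\gamma$, choose $b(\gamma)\in A_\gamma$ with
$$\|\psi(a(\gamma),b(\gamma))-y(\gamma)\|<1,$$
and choose $b(\gamma)$ arbitrarily elsewhere. Then $y$ is a rounding of $\psi$ at $(a,b)$, so
$$\varphi(a,b)\ge F(y)-\varepsilon=G(w)-\varepsilon .$$
The two inequalities give $|\sup_b\varphi(a,b)-G(w)|\le\varepsilon$, which completes the induction.

Finally, the rule (2) is monotone whatever $F$ is. Every formula $\varphi$ is equivalent to $\sup_z\varphi$ for an unused variable $z$, so one more application of the last case gives a monotone rule. ∎

**Remarks.** For restricted $\varphi$ and rational $\varepsilon$, the construction is an algorithm. The metric plays no role except as an atomic formula, so the proof also covers the general structures of [GK]. For many-sorted languages, or for the domains of quantification used with C\*-algebras, choose $b(\gamma)$ in the appropriate sort or domain and rescale the bounded ranges of formulas to $[0,1]$.

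## 3. Ghasemi's formulation

Fix $n$ and put $N=2^n$. Given a tuple of formulas $\psi$ and a tuple $a$, write
$$X_\ell=[\psi>\ell/N],\qquad \tilde X_\ell=[\psi\ge\ell/N]\qquad(0\le\ell\le N).$$
A Boolean formula is *monotone* if, in every Boolean algebra, it stays true when its arguments increase. By the completeness theorem, this is the same as being provably monotone in the theory of Boolean algebras.

In [G, Definition 3.1], a restricted formula $\varphi$ is called *determined up to $2^{-n}$* if there are an $m$-tuple $\psi$ of restricted formulas and monotone formulas $\sigma_0,\dots,\sigma_N$, each with at most $mN$ free variables, such that for all reduced products, all $a$ and all $\ell$,
$$\mathbb B\models\sigma_\ell(X_0,\dots,X_N)\ \Longrightarrow\ \varphi(a)>\ell/N\ \Longrightarrow\ \mathbb B\models\sigma_\ell(\tilde X_0,\dots,\tilde X_N). \tag{3}$$
An arbitrary formula is determined up to $2^{-n}$ if it is uniformly within $2^{-n-1}$ of such a restricted formula. Ghasemi's theorem says that every formula is determined up to $2^{-n}$, for every $n$.

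He supplements this with two properties of his formulas [G, Remark 3.4 and Lemma 3.5]. For $1\le\ell\le N$, with each $z_i$ an $m$-tuple of variables and $\mathbf 1=(1,\dots,1)$,
$$\sigma_{\ell-1}(z_0,\dots,z_N)\ \Longleftrightarrow\ \sigma_\ell(\mathbf 1,z_0,\dots,z_{N-1}), \tag{4}$$
$$\mathbb B\models\sigma_\ell(\tilde X_0,\dots,\tilde X_N)\ \Longrightarrow\ \varphi(a)>(\ell-1)/N. \tag{5}$$
These supplements are part of the strength of the theorem. Indeed, (3) alone can be satisfied by taking the single test $\psi=0$ and letting every $\sigma_\ell$ say $z_0\ne0$. We obtain (3), (4) and (5) together from the following statement.

**Theorem 2.** *For every formula $\varphi(x)$ and every $n$, there are a finite tuple $\psi(x)$ of restricted formulas and a single monotone Boolean formula $\sigma$ such that, for all reduced products, all $a$ and all $0\le\ell\le N$,*
$$\mathbb B\models\sigma(X_\ell)\ \Longrightarrow\ \varphi(a)>\ell/N\ \Longrightarrow\ \mathbb B\models\sigma(\tilde X_\ell).$$

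**Proof.** Take tests $\chi$ and a monotone rule $F$ from Theorem 1, with $\varepsilon=1/(2N)$. Both $[\chi>0]$ and $[\chi=1]$ are roundings. For $t\in[0,1]$ we have $[\chi>t]\le[\chi>0]$ and $[\chi=1]\le[\chi\ge t]$. Monotonicity therefore gives
$$F([\chi>t])-\varepsilon\ \le\ \varphi(a)\ \le\ F([\chi\ge t])+\varepsilon. \tag{6}$$
Let $\psi$ consist of $\chi$ followed by the constant formulas $k/N$ for $0\le k\le N$. With variables $y$ for $\chi$ and $v_k$ for $k/N$, put
$$\sigma(y,v):=\ \bigvee_{k=0}^{N}\bigl(v_k=1\ \wedge\ F(y)>k/N-\varepsilon\bigr).$$
This formula is monotone.

If its $k$th disjunct holds at $X_\ell$, then $v_k=1$ forces $k>\ell$. By (6), $\varphi(a)>k/N-2\varepsilon\ge\ell/N$.

If $\varphi(a)>\ell/N$, then (6) shows that the disjunct $k=\ell$ holds at $\tilde X_\ell$. ∎

**Corollary 3 (Ghasemi's theorem).** *Every formula is determined up to $2^{-n}$ for every $n$, by formulas that also satisfy (4) and (5).*

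**Proof.** Restricted formulas are uniformly dense [BBHU, Proposition 6.6], so by the definition it suffices to treat restricted $\varphi$. Put $\sigma_\ell(z_0,\dots,z_N):=\sigma(z_\ell)$, which has at most $m$ free variables. Then (3) is Theorem 2. The two sides of (4) are the same formula. Property (5) follows from $\tilde X_\ell\le X_{\ell-1}$, monotonicity, and Theorem 2. ∎

Farah's formulation for a single ideal (see [F2, Definition 2.1]) is also immediate. Apply Theorem 1 with $\varepsilon=1/k$ and the rounding $y=[\psi>0]$. The monotone condition $F(y)>\ell/k$ follows from $\varphi(a)>(\ell+1)/k$ and implies $\varphi(a)>(\ell-1)/k$.

## 4. Applications

### Elementary equivalence

The next statement contains [G, Theorem 1.1, Proposition 3.6 and Theorem 3.7].

**Corollary 4.**

(a) *Suppose that for every restricted sentence $\theta$ and every $\delta>0$, we have $|\theta^{A_\gamma}-\theta^{B_\gamma}|<\delta$ for almost all $\gamma$. Then $A_{\mathcal I}\equiv B_{\mathcal I}$. In particular, this holds if $A_\gamma\equiv B_\gamma$ for all $\gamma$.*

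(b) *If $P(\Omega)/\mathcal I\equiv P(\Omega')/\mathcal J$, then the reduced powers of any structure $A$ over $\mathcal I$ and $\mathcal J$ are elementarily equivalent. In particular, this holds if both Boolean algebras are atomless.*

**Proof.** Fix a sentence $\varphi$ and $\varepsilon>0$, and take $\psi$ and $F$ from Theorem 1. The tests are sentences.

In (a), let $y(\gamma)$ be a vertex within $1/2$ of $\psi^{A_\gamma}$. Then $y$ is a rounding for both families.

In (b), a vertex within $1/2$ of $\psi^A$ gives a constant rounding for both powers. Its entries are the Boolean constants 0 and 1, so $F$ takes the same value on it in both algebras.

In each case the two values of $\varphi$ differ by at most $2\varepsilon$, and $\varepsilon$ was arbitrary. The last assertion uses the classical fact that all nontrivial atomless Boolean algebras are elementarily equivalent. ∎

### Coronas of matrix algebras

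Write $\mathcal M_g=\prod_iM_{g(i)}(\mathbb C)/\bigoplus_iM_{g(i)}(\mathbb C)$. Theorem 1.2 of [G] gives an increasing sequence such that, under the Continuum Hypothesis (CH), $\mathcal M_g\cong\mathcal M_h$ for any two of its subsequences $g$ and $h$. The proof there combines the Feferman–Vaught theorem with the countable saturation theorem of Farah and Shelah [FS].

Corollary 4(a) supplies the first ingredient. But this application also has a direct proof that needs neither ingredient. The method is Keisler's back-and-forth construction on representing sequences (compare [CK, §6.2]).

**Proposition 5.** *Assume CH. Let $A_i,B_i$ $(i\in\mathbb N)$ be separable structures in a countable language, with $\theta^{A_i}-\theta^{B_i}\to0$ for every restricted sentence $\theta$. Then their reduced products over the ideal of finite sets are isomorphic.*

**Proof.** Call equally indexed tuples $a$ from $\prod A_i$ and $b$ from $\prod B_i$ *matched* if $\psi(a(i))-\psi(b(i))\to0$ for every restricted $\psi$. The empty tuples are matched. We claim that if $a,b$ are countable and matched, and $c\in\prod A_i$, then $(a,c)$ and $(b,d)$ are matched for some $d\in\prod B_i$.

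List the restricted formulas in the variables $(x,z)$ as $\psi_1,\psi_2,\dots$. Fix $k$, and consider the finitely many restricted formulas
$$\eta_r(x)=\inf_z\max_{j\le k}|\psi_j(x,z)-r_j|,\qquad r\in\{0,2^{-k},2\cdot2^{-k},\dots,1\}^k.$$
There is $i_k$ such that $|\eta_r(a(i))-\eta_r(b(i))|<2^{-k}$ for all $r$ and all $i\ge i_k$. For such $i$, choose $r$ within $2^{-k}$ of $(\psi_j(a(i),c(i)))_{j\le k}$. Then $\eta_r(b(i))<2\cdot2^{-k}$, so some $e\in B_i$ satisfies
$$\max_{j\le k}|\psi_j(a(i),c(i))-\psi_j(b(i),e)|<3\cdot2^{-k}.$$
Arrange that $i_1<i_2<\cdots$. Let $d(i)$ be such an $e$ when $i_k\le i<i_{k+1}$, and arbitrary when $i<i_1$. This proves the claim.

The claim also holds with the two sides exchanged. Being matched passes to increasing unions, since each formula has finitely many variables. Under CH both Cartesian products have size at most $\aleph_1$. A back-and-forth construction of length $\omega_1$ therefore gives matched enumerations $(a_\xi)$ and $(b_\xi)$ of them, with repetitions allowed. By (1), corresponding tuples give every atomic formula the same value in the two reduced products. Hence $a_\xi\mapsto b_\xi$ induces an isomorphism. ∎

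To apply this, regard the unit ball of a C\*-algebra as a structure. Its metric is half the norm distance, and its operations are $xy$, $x^*$, $(x+y)/2$, and multiplication by Gaussian rationals of modulus at most 1. The reduced product of the unit balls of the $M_{g(i)}(\mathbb C)$ is the unit ball of $\mathcal M_g$. An isomorphism of unit balls extends by scaling to a \*-isomorphism.

There are countably many restricted sentences. A diagonal argument therefore gives a strictly increasing sequence of matrix sizes along which all their values converge. Any two subsequences $g,h$ satisfy the hypothesis of Proposition 5, so CH implies $\mathcal M_g\cong\mathcal M_h$.

Theorem 1.2 of [G] adds that the isomorphism exists in ZFC exactly when the ranges of $g$ and $h$ agree modulo finite sets. If they do, relabelling coordinates gives a trivial isomorphism. For the converse, [G] quotes an earlier rigidity theorem [G′, Corollary 1.1]: assuming a measurable cardinal, it is consistent with ZFC that $\mathcal M_g\cong\mathcal M_h$ holds only when some bijection $\nu$ between cofinite subsets of $\mathbb N$ satisfies $g(\nu(i))=h(i)$ on its domain. Such a bijection makes the ranges agree modulo finite sets. I use this result as [G] does and do not claim to simplify it. It plays no part in Sections 2 and 3.

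## References

Numbering in [G], [F2] and [GK] follows the arXiv versions.

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, *Model theory for metric structures*, in: Model Theory with Applications to Algebra and Analysis, vol. 2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315–427.

[CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.

[F1] I. Farah, *Combinatorial Set Theory of C\*-algebras*, Springer, 2019.

[F2] I. Farah, *Between reduced powers and ultrapowers*, J. Eur. Math. Soc. 25 (2023), 4369–4394; arXiv:1904.11776.

[FS] I. Farah and S. Shelah, *Rigidity of continuous quotients*, J. Inst. Math. Jussieu 15 (2016), 1–28.

[FV] S. Feferman and R. L. Vaught, *The first order properties of products of algebraic systems*, Fund. Math. 47 (1959), 57–103.

[FMS] T. Frayne, A. C. Morel and D. S. Scott, *Reduced direct products*, Fund. Math. 51 (1962), 195–228.

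[Fr] I. Fronteau, *Preservation under reduced products in continuous logic*, arXiv:2405.12720.

[G] S. Ghasemi, *Reduced products of metric structures: a metric Feferman–Vaught theorem*, J. Symb. Log. 81 (2016), 856–875; arXiv:1411.0794.

[G′] S. Ghasemi, *Isomorphisms of quotients of FDD-algebras*, Israel J. Math. 209 (2015), 825–854.

[GK] I. Goldbring and H. J. Keisler, *Continuous sentences preserved under reduced products*, arXiv:1905.10673.

[L] V. C. Lopes, *Reduced products and sheaves of metric structures*, Math. Log. Quart. 59 (2013), 219–229.
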